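\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{fact}[lem]{Fact}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{theorem}{Main Theorem}
\newtheorem*{definition}{Definition}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\oo}{^\circ}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tq}{\tilde q}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Lie rank in groups of finite Morley rank with solvable centralizers of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the dichotomy of Deloro and Jaligot, between $p$-strong embedding and Pr\"ufer $p$-rank $2$, to connected groups of finite Morley rank in which nontrivial $p$-tori have solvable centralizers. For $p=2$ we prove that such a group is solvable or has Pr\"ufer $2$-rank at most $2$. No inductive hypothesis is made, and nothing is assumed about the other local subgroups.
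\end{abstract}

\section{Introduction}

The Lie rank of an algebraic group can be read off the centralizers of its tori. The kernel of a root centralizes a subgroup of type $A_1$. Consequently, if every nontrivial torus of a connected nonsolvable affine algebraic group has a solvable centralizer, then the group has Lie rank $1$. This paper studies how much of that remark survives in the absence of roots.

We work with groups of finite Morley rank \cite{BN,ABC}. The Cherlin--Zilber conjecture predicts that the infinite simple ones are algebraic. It holds in the presence of an infinite elementary abelian $2$-subgroup \cite{ABC} and is open in general. The role of tori is played by the {\em $p$-tori}, that is, the divisible abelian $p$-subgroups. Each is a finite power of $\Z_{p^\infty}$, and the number of factors is its {\em Pr\"ufer rank}. The maximal $p$-tori are conjugate, and their Pr\"ufer rank, the {\em Pr\"ufer $p$-rank} of the group, stands for the Lie rank. The condition above then reads as follows.

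\begin{definition}
A $p$-torus $S$ of a group $G$ of finite Morley rank is {\em solvably centralized} if $C_G\oo(T)$ is solvable for every nontrivial subtorus $T$ of $S$.
\end{definition}

We use three more terms. A {\em Borel} subgroup is a maximal definable connected solvable subgroup. An element $x$ is {\em exceptional} if $C\oo(x)$ is nonsolvable. A proper definable subgroup $M$ is {\em $p$-strongly embedded} if it has elements of order $p$ while $M\cap M^g$ has none for $g\notin M$; for $p=2$ one says {\em strongly embedded}.

\begin{theorem}
Let $G$ be a connected nonsolvable group of finite Morley rank, $p$ a prime, and $S$ a maximal $p$-torus of $G$. Assume that $S$ is solvably centralized and has Pr\"ufer rank at least $2$, and let
$$B=\gen{C\oo(T)\mid T\mbox{ is a nontrivial subtorus of }S}.$$
Then:
\begin{itemize}
\item[$(1)$] either $B$ is solvable, and is the only Borel subgroup containing $S$; if moreover $C\oo(U)$ is solvable for every nontrivial $p$-unipotent subgroup $U$ of $B$, then for $g\notin N(B)$ all nontrivial $p$-elements of $N(B)\cap N(B)^g$ are exceptional;
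\item[$(2)$] or $B$ is nonsolvable, and $G$ has Pr\"ufer $p$-rank $2$.
\end{itemize}
If $p=2$, then $G$ has Pr\"ufer $2$-rank $2$ in both cases.
\end{theorem}

In particular, in case $(1)$, the group $N(B)$ is $p$-strongly embedded as soon as none of its elements of order $p$ is exceptional. Exceptional elements have to be set aside, since a central element of $G$ lies in all conjugates of $N(B)$.

The model for this statement is the main theorem of Deloro and Jaligot \cite{DJ13}. They obtain the dichotomy under the following assumptions.
\begin{itemize}
\item[(a)] $G$ is {\em $*$-locally$_\circ^\circ$ solvable}, or an {\em $N_\circ^\circ$-group}: $N\oo(A)$ is solvable for every nontrivial definable connected abelian subgroup $A$.
\item[(b)] The proper definable connected subgroups containing $S$ are solvable.
\item[(c)] No element of order $p$ of $S$ is exceptional.
\item[(d)] For the $p$-strong embedding, $S$ is a Sylow $p$-subgroup of $N_{N(B)}(S)$.
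\end{itemize}
They dispense with (b) and (c) only by passing to a section of $G$, and their conclusion then concerns that section. Assumption (a) implies both solvability hypotheses of our theorem. Thus we remove (b), (c) and (d), and we keep of (a) only the part that concerns centralizers of infinite $p$-subgroups. In the direction of (d), Burdges and Deloro \cite{BD} had shown that the Weyl group of a minimal connected simple group with a nontrivial $p$-torus has order prime to $p$, for $p$ odd.

The last sentence of the Main Theorem takes the most work. The bound $2$ on the Pr\"ufer $2$-rank was proved for tame minimal connected simple groups by Cherlin and Jaligot \cite{CJ}, without tameness by Burdges, Cherlin and Jaligot \cite{BCJ}, and for $N_\circ^\circ$-groups by Deloro and Jaligot \cite{DJ16}. The last two proofs eliminate a strongly embedded subgroup by a local analysis which requires the solvability of many normalizers unrelated to involutions. Indeed \cite[\S2]{DJ16} points out that the method does not seem to adapt to a purely $2$-local hypothesis, like that of Gorenstein and Lyons \cite{GL} for finite groups. Here subgroups without involutions are arbitrary, and local analysis is replaced by a count. It follows that {\em a connected group whose involutions have solvable connected centralizers is solvable or has Pr\"ufer $2$-rank at most $2$}. It also follows that {\em in Pr\"ufer $2$-rank at least $3$ a strongly embedded subgroup never has a solvable connected component}. Strong embedding is the case left over by the work of Burdges and Cherlin on groups of high Pr\"ufer $2$-rank with nonalgebraic sections \cite{BC22}; see \cite{Ch24} for a survey.

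Section \ref{S:Prelim} contains the background, and the Main Theorem is proved in \S\ref{S:Proof}. In \S\ref{S:After} we derive the two statements just mentioned, recover the theorem of \cite{DJ13}, and say what remains open in Pr\"ufer rank $2$.

\section{Preliminaries}\label{S:Prelim}

All groups have finite Morley rank. We write $d(X)$ for the definable hull of $X$, and $F(H)$ for the Fitting subgroup of $H$. The following are used freely \cite{BN}. A subgroup generated by definable connected subgroups is definable, connected, and generated by finitely many of them. The derived subgroup of a connected solvable group is definable, connected and nilpotent. A $p$-element of a definable quotient lifts to a $p$-element.

\subsection{Unipotence theory}

We use the theory of Burdges \cite{Bu04,Bu06}, in the notation of \cite{FJ}. A {\em unipotence parameter} $\tq=(q,r)$ is either $(q,\infty)$ with $q$ prime or $(\infty,r)$ with $r\in\N$. A {\em $\tq$-group} is a definable connected nilpotent group of the following kind.
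\begin{itemize}
\item For $(q,\infty)$, it is a $q$-group of bounded exponent, also called {\em $q$-unipotent}.
\item For $(\infty,0)$, it is a {\em decent torus}, that is, the definable hull of a divisible abelian torsion group.
\item For $(\infty,r)$ with $r>0$, it is generated by definable indecomposable abelian subgroups which, modulo their maximal proper definable subgroup, are torsion-free of rank $r$.
\end{itemize}
The $\tq$-subgroups of $H$ generate $U_{\tq}(H)$, written $U_q(H)$ for $q$ prime. The maximal ones are the {\em Sylow $\tq$-subgroups}. The largest $r$ with $U_{(q,r)}(H)\neq1$ is $d_q(H)$, which is $-1$ if there is none. Note that $d_\infty(H)\le\rk H$.

\begin{fact}\label{F:unip}
{\bf \cite[\S2]{FJ}, \cite[\S2.1]{DJ12}}
\begin{itemize}
\item[$(1)$] A connected nilpotent group is the central product of its subgroups $U_{\tq}$. In particular an infinite group has a nontrivial $\tq$-subgroup for some $\tq$.
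\item[$(2)$] If $f$ is a definable homomorphism on a solvable group $H$, then $f(U_{\tq}(H))=U_{\tq}(f(H))$.
\item[$(3)$] If $U<P$ are $\tq$-groups, then $U<U_{\tq}(N_P(U))$.
\item[$(4)$] If $H$ is connected solvable, $r>0$ and $d_q(H)\le r$, then $U_{\tq}(H)\le F\oo(H)$.
\item[$(5)$] If $H$ is connected solvable and $U_{\tq}(H)=1$ whenever $r>0$, then $H$ is abelian.
\end{itemize}
\end{fact}

A {\em Carter} subgroup is a definable connected nilpotent subgroup $Q$ with $N\oo(Q)=Q$.

\begin{fact}\label{F:Carter}
Let $H$ be a connected solvable group.
\begin{itemize}
\item[$(1)$] {\bf \cite[\S3]{FJ}} The Carter subgroups of $H$ are conjugate, and each has a maximal decent torus of $H$ in its center. They always exist.
\item[$(2)$] {\bf \cite[Theorems 5.5 and 5.7]{Bu06}} Let $\tq=(\infty,r)$ with $r>0$, and let $Q$ be a Carter subgroup of $H$. The Sylow $\tq$-subgroups of $H$ are the conjugates of $U_{\tq}(H')U_{\tq}(Q)$.
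\end{itemize}
\end{fact}

\subsection{Torsion}

\begin{fact}\label{F:tori}
Let $G$ be a group and $T$ a $p$-torus of $G$.
\begin{itemize}
\item[$(1)$] {\bf \cite{Ch05}} The maximal decent tori of $G$ are conjugate, and so are its maximal $p$-tori.
\item[$(2)$] {\bf \cite[Theorem 6.16]{BN}, \cite[Theorem 1]{AB}} The group $N(T)/C(T)$ is finite. If $G$ is connected, then so is $C(T)$.
\item[$(3)$] {\bf \cite[Theorem 3]{BC09}} If $G$ is connected and $x$ is a $p$-element with $U_p(C(x))=1$, then $x$ lies in a $p$-torus.
\end{itemize}
\end{fact}

\begin{fact}\label{F:solv}
Let $H$ be a solvable group.
\begin{itemize}
\item[$(1)$] {\bf \cite[Theorem 9.35]{BN}} The Sylow $p$-subgroups of $H$ are conjugate.
\item[$(2)$] {\bf \cite[Corollary 6.20, Theorem 9.29]{BN}} The group $U_p(H)$ is $p$-unipotent. If it is nontrivial, then each $p$-element of $H$ has an infinite centralizer in it. If $H$ is connected, its Sylow $p$-subgroups are the central products of $U_p(H)$ with a maximal $p$-torus.
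\item[$(3)$] {\bf \cite[Lemma 6.6]{AB}} If $H$ is connected and $S$ is a maximal $p$-torus of $H$, then $N_H(S)=C_H(S)$.
\item[$(4)$] {\bf \cite[Lemma 2.7]{DJ13}} If $H$ is connected and $U_p(H)=1$, then $H'$ has no element of order $p$.
\end{itemize}
\end{fact}

The next lemma will be used to control generic intersections of conjugates of a Borel subgroup.

\begin{lem}\label{L:Z}
Let $H$ be a connected solvable group. There is a finite set $\mathcal Z$ of nontrivial definable connected subgroups of $H$ such that, for any $\tq$, each nontrivial $\tq$-subgroup $Y$ of $H$ centralizes a member of $\mathcal Z$ or a maximal $2$-torus of $H$.
\end{lem}
\begin{proof}
If $Y$ is a decent torus, then it lies in a maximal one, which contains a maximal $2$-torus. If $Y$ is $q$-unipotent, then it lies in $F\oo(H)$ and centralizes the nontrivial group $Z\oo(F\oo(H))$.

Finitely many parameters $\tq=(\infty,r)$ with $r>0$ remain. For each of them let $R=U_{\tq}(H')$ and $P=R\,U_{\tq}(Q)$, where $Q$ is a fixed Carter subgroup. By Fact \ref{F:Carter}, $Y$ lies in a conjugate of $P$. If $R=1$, then $P$ centralizes a maximal $2$-torus and we are done. Otherwise $Z=(R\cap Z(P))\oo$ is nontrivial, since $R$ is a connected normal subgroup of the nilpotent group $P$. By Fact \ref{F:unip}~$(1)$, $H'$ centralizes $Z(R)$. So $H'P$ centralizes $Z$. As $H'P$ is normal in $H$, it contains $Y$. Hence the one group $Z$ serves for all $\tq$-subgroups.
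\end{proof}

\begin{fact}\label{F:se}
{\bf \cite[Theorem 10.19]{BN}}
Let $M$ be strongly embedded in $G$. The involutions of $G$ are conjugate, and those of $M$ are conjugate in $M$. If a nontrivial product of two involutions centralizes an involution of $M$, then both factors are in $M$.
\end{fact}

\subsection{Generation by centralizers}

The lemmas of this subsection are toral versions of familiar facts on coprime action; compare \cite[\S2.4]{DJ13}.

\begin{lem}\label{L:cover}
Let $N$ be a definable normal subgroup of $G$, and $T$ a $p$-torus. Then $C\oo_{G/N}(TN/N)=C_G\oo(T)N/N$.
\end{lem}
\begin{proof}
Let $C$ be the preimage of the left-hand side. The group $N_1=N\,d(T)$ is normal in $C$. Let $T_1\ge T$ be a maximal $p$-torus of $N_1$. A Frattini argument gives $C=N_1N_C(T_1)$. Since $C/N_1$ is connected and $N_C(T_1)/C\oo_C(T_1)$ is finite, $C=N_1C_C\oo(T_1)\le NC_G\oo(T)$. The other inclusion is clear.
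\end{proof}

Call a subtorus $T$ of a $p$-torus $S$ {\em large} if $S/T$ has Pr\"ufer rank at most $1$.

\begin{lem}\label{L:gen}
Let $H\neq1$ be a definable connected solvable subgroup of $G$ normalized by a $p$-torus $S$.
\begin{itemize}
\item[$(1)$] $H=NC_H\oo(T)$ for some large subtorus $T$ of $S$ and some proper definable connected $S$-invariant normal subgroup $N$ of $H$.
\item[$(2)$] $H$ is generated by the groups $C_H\oo(T)$ with $T$ large in $S$.
\end{itemize}
\end{lem}
\begin{proof}
Take $N$ maximal among the proper definable connected $S$-invariant subgroups containing $H'$. The abelian group $H/N$ is $d(S)$-minimal. By Zilber's field theorem \cite[Theorem 9.1]{BN}, $S/C_S(H/N)$ is trivial or embeds in the multiplicative group of a field. So a large subtorus $T$ centralizes $H/N$. Lemma \ref{L:cover}, applied in $H\,d(S)$, gives $H=NC_H(T)$, and $(1)$ follows by connectedness. Induction on the rank gives $(2)$.
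\end{proof}

For a nontrivial $p$-torus $S$ of $G$, put
$$B_G(S)=\gen{C_G\oo(T)\mid T\mbox{ is a nontrivial subtorus of }S}.$$
This is a definable connected subgroup containing $S$. In Pr\"ufer rank at least $2$ large subtori are nontrivial, whence the following.

\begin{cor}\label{C:gen}
If $S$ has Pr\"ufer rank at least $2$, then $B_G(S)$ contains every definable connected solvable subgroup normalized by $S$. If it is solvable, it is therefore the only Borel subgroup containing $S$.
\end{cor}

\begin{lem}\label{L:quot}
Let $G$ be connected nonsolvable, $S$ a nontrivial solvably centralized $p$-torus, and $N$ a definable solvable normal subgroup. The image $\bar S$ of $S$ in $\bar G=G/N$ is solvably centralized and has the same Pr\"ufer rank as $S$. Moreover $B_{\bar G}(\bar S)$ is the image of $B_G(S)$.
\end{lem}
\begin{proof}
If $S\cap N$ is infinite, then it contains a nontrivial subtorus $T$, and $G=NC\oo(T)$ by Lemma \ref{L:cover}. This would make $G$ solvable. So $S\cap N$ is finite, and the nontrivial subtori of $\bar S$ are the images of those of $S$. Now apply Lemma \ref{L:cover} again.
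\end{proof}

\section{Proof of the Main Theorem}\label{S:Proof}

The proof has three parts. Clause $(2)$ is Theorem \ref{T:A}. Clause $(1)$ consists of Corollary \ref{C:gen} and Theorem \ref{T:B}. The assertion on $p=2$ is Theorem \ref{T:C}, which occupies \S\S\ref{s:min}--\ref{s:central}.

\subsection{Case $(2)$: a Uniqueness Theorem}

We use the maximal intersection argument of Bender and Jaligot, as in \cite[Theorem 4.1]{DJ12}, and we conclude as in \cite[\S3.5]{DJ13}. The difference is that induction takes the place of the $N_\circ^\circ$ condition, and subtori take the place of elements of order $p$.

\begin{theo}\label{T:A}
Let $S$ be a solvably centralized $p$-torus of a group $G$, of Pr\"ufer rank at least $3$. Then $B_G(S)$ is solvable.
\end{theo}
\begin{proof}
Take a counterexample of minimal rank. We may assume $G=B_G(S)$, so that $G$ is connected and nonsolvable. By Lemma \ref{L:quot} and minimality, $G$ has no nontrivial definable connected solvable normal subgroup.

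Let $\mathcal B$ be the set of Borel subgroups containing $S$. Every $C\oo(T)$, for $T$ a nontrivial subtorus of $S$, lies in one of them, so $\mathcal B$ has at least two members. They are not all abelian, as otherwise they would all equal $C\oo(S)$. By Fact \ref{F:unip}~$(5)$ we can choose $\tq=(q,r)$ with $r>0$ such that $U_{\tq}(H)\ne1$ for some $H\in\mathcal B$, and $d_q(H)\le r$ for all $H\in\mathcal B$. Then $U_{\tq}(H)$ is nilpotent for all $H\in\mathcal B$. We claim that
$$U_{\tq}(H_1\cap H_2)=1\quad\mbox{for distinct }H_1,H_2\in\mathcal B.\leqno(*)$$

Suppose not, and choose the pair so that $U=U_{\tq}(H_1\cap H_2)$ has maximal rank. The group $L=N\oo(U)$ is proper and contains $S$. By minimality $B_L(S)$ is solvable, so it lies in some $H_3\in\mathcal B$. By Corollary \ref{C:gen}, applied in $L$, we have $N\oo_{H_j}(U)\le H_3$ for $j=1,2$. If $U=U_{\tq}(H_j)$, this says that $H_j=H_3$. If $U<U_{\tq}(H_j)$, then $U<U_{\tq}(H_j\cap H_3)$ by Fact \ref{F:unip}~$(3)$, and the choice of the pair again gives $H_j=H_3$. So $H_1=H_2$, and this contradiction proves $(*)$.

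Now fix $H_1\in\mathcal B$ with $P=U_{\tq}(H_1)\neq1$. By Lemma \ref{L:gen}~$(1)$, there is a large subtorus $T_1$ such that $C_P\oo(T_1)$ maps onto a nontrivial quotient of $P$. By Fact \ref{F:unip}~$(2)$, $U_{\tq}(C_P(T_1))\ne1$. Hence $(*)$ gives $C\oo(T)\le H_1$ for every nontrivial subtorus $T$ of $T_1$.

Let $T_2$ be any large subtorus. As the Pr\"ufer rank is at least $3$, $T_1\cap T_2$ contains a nontrivial subtorus, so $C\oo(T_2)\le H_1$. By Lemma \ref{L:gen}~$(2)$ all members of $\mathcal B$ lie in $H_1$, a contradiction.
\end{proof}

\subsection{Case $(1)$: $p$-elements}\label{s:one}

In this subsection $G$ is connected, $S$ is a maximal $p$-torus of Pr\"ufer rank at least $2$, and $B=B_G(S)$ is solvable. Put $M=N(B)$ and $W=M/B$.

As in \cite[\S5]{AB}, the connectedness of centralizers of tori makes $W$ act like a Frobenius complement.

\begin{lem}\label{L:W}
\leavevmode
\begin{itemize}
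\item[$(1)$] If $T$ is a nontrivial $p$-torus of $B$, then $C(T)\le B$, and $T$ lies in no other conjugate of $B$.
\item[$(2)$] $W\cong N(S)/C(S)$. In particular $B=M\oo$, and $W$ acts faithfully on $S$.
\item[$(3)$] Let $\tau\in W$ have order $e>1$. Then $C_S(\tau)$ is finite, of exponent dividing $e$. If $e=2$, then $\tau$ inverts $S$.
\end{itemize}
\end{lem}
\begin{proof}
$(1)$. The torus $T$ is $B$-conjugate to a subtorus of $S$, and $C(T)$ is connected. So $C(T)\le B$. If also $T\le B^g$, then a maximal $p$-torus of $B^g$ containing $T$ lies in $B$. By Corollary \ref{C:gen} this torus lies in only one Borel subgroup, so $B^g=B$.

$(2)$. Clearly $N(S)\le M$. A Frattini argument gives $M=BN(S)$, and $N_B(S)=C(S)$ by $(1)$ and Fact \ref{F:solv}~$(3)$.

$(3)$. By $(1)$, $\tau$ centralizes no nontrivial subtorus, so $C_S(\tau)$ is finite. The image of the endomorphism $s\mapsto ss^\tau\cdots s^{\tau^{e-1}}$ is a divisible subgroup of $C_S(\tau)$, hence is trivial. Both remaining claims follow.
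\end{proof}

The next lemma is the one that removes assumption (d). Its last step is the classical production of $\SL_2(p)$ from two transvections.

\begin{lem}\label{L:pelt}
Assume $U_p(B)=1$. Then every $p$-element $x$ of $M$ with $C\oo(x)$ solvable lies in $B$.
\end{lem}
\begin{proof}
Suppose $x\notin B$. As $S$ is a Sylow $p$-subgroup of $B$, conjugacy of Sylow $p$-subgroups in $B\gen x$ allows us to assume that $x$ normalizes $S$. Then $C_S(x)$ is finite, and $P=S\gen x$ is a locally finite $p$-group.

We first show that $U_p(C(x))=1$. Otherwise consider the subgroups $Y$ with $x\in Y\le P$ and $U_p(C(Y))\ne1$. They are finite, because an infinite subgroup of $P$ contains a nontrivial subtorus of $S$, whose centralizer lies in $B$. By the chain condition on centralizers, this family is closed under unions of chains, so it has a maximal member $Y$. Pick $y\in N_P(Y)\setminus Y$. Then $y$ normalizes the solvable group $C\oo(Y)\le C\oo(x)$. By Fact \ref{F:solv}~$(2)$ it centralizes a nontrivial $p$-unipotent subgroup of $C\oo(Y)$, against the maximality of $Y$.

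By Fact \ref{F:tori}~$(3)$, $x$ therefore lies in a maximal $p$-torus $S_1$. Choose $S_1$ so that the subgroup $X=S\cap S_1$ of $C_S(x)$ is as large as possible. We reduce to the case $X=1$. The maximal $p$-tori of $C\oo(X)$ include $S$ and $S_1$. They all contain $X$, and their images are the maximal $p$-tori of $\bar G=C\oo(X)/X$. By Lemma \ref{L:cover}, $B_{\bar G}(\bar S)$ is the image of a definable subgroup of $B$. So it is solvable and has no nontrivial $p$-unipotent subgroup. The element $\bar x$ normalizes $\bar S$ without centralizing it, so it lies outside $B_{\bar G}(\bar S)$. As $X$ is finite, $C\oo_{\bar G}(\bar x)$ is solvable. Replacing $G$ by $\bar G$, we may thus assume:
$$\mbox{every maximal $p$-torus containing $x$ meets $S$ trivially.}\leqno(\dagger)$$

Let $B_1$ be the conjugate of $B$ containing $S_1$, and put $W_1=N(B_1)/B_1$. By Corollary \ref{C:gen} we have $S_1\le C\oo(x)\le B_1$. Hence $N(\gen x)\le N(B_1)$ by Lemma \ref{L:W}~$(1)$. No nontrivial element $s$ of $C_S(x)$ lies in $B_1$: otherwise $\gen{s,x}$ would lie in a Sylow $p$-subgroup of $B_1$, contrary to $(\dagger)$. So $C_S(x)$ embeds in $W_1$.

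Fix $s\in C_S(x)$ of order $p$. A Sylow $p$-subgroup of $B_1\gen s$ containing $\gen{s,x}$ meets $B_1$ in a maximal $p$-torus, so we may assume that $s$ normalizes $S_1$. By Lemma \ref{L:W}~$(3)$, $C_{S_1}(s)$ is finite and $x$ has order $p$.

If $p=2$, then $x$ inverts $S$, so $C_S(x)$ contains a four-group. But $W_1$ has at most one involution by Lemma \ref{L:W}. So $p$ is odd.

Let $V=\gen{x,s}$, an elementary abelian group of order $p^2$. The endomorphism $t\mapsto[x,t]$ of $S$ has finite kernel, so it is onto. Hence some element of $S$ fixes $s$ and conjugates $x$ to $xs$. Likewise some element of $S_1$ fixes $x$ and conjugates $s$ to $sx$. These two transvections generate $\SL(V)$, so some $g\in G$ inverts $V$.

Now $g\in N(\gen x)\le N(B_1)$. There is $c\in C\oo(x)\le B_1$ such that $gc$ normalizes $S_1$. So the image of $g$ in $W_1$ inverts $x\in S_1$, and it also inverts the image $\bar s$ of $s$ in $W_1$. A suitable odd power $\tau$ of this image is a $2$-element with the same two properties. Since $\tau^2$ fixes $x$, Lemma \ref{L:W}~$(3)$ shows that $\tau^2=1$, and then that $\tau$ inverts $S_1$. So $\tau$ is central in $W_1$. But it inverts $\bar s$, which has odd order $p$. This is a contradiction.
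\end{proof}

\begin{theo}\label{T:B}
Assume that $C\oo(U)$ is solvable for every nontrivial $p$-unipotent subgroup $U$ of $B$. If $M\cap M^g$ contains a nontrivial $p$-element $x$ with $C\oo(x)$ solvable, then $g\in M$.
\end{theo}
\begin{proof}
Suppose first $U_p(B)=1$. By Lemma \ref{L:pelt}, $x\in B\cap B^g$. So $x$ lies in a maximal $p$-torus of $B$, and in one of $B^g$. The solvable group $C\oo(x)$ contains both tori, so it lies in $B\cap B^g$ by Corollary \ref{C:gen}. Lemma \ref{L:W}~$(1)$ gives $B^g=B$.

Suppose now $U_p(B)\ne1$. Any nontrivial $p$-unipotent subgroup $U$ of $B$ centralizes $S$, so $C\oo(U)\le B$ by our assumption and Corollary \ref{C:gen}. The same holds in $B^g$. By Fact \ref{F:solv}~$(2)$, the $p$-unipotent group $R=U_p(C\oo(x))$ contains a nontrivial $p$-unipotent subgroup of $B$, and one of $B^g$. Hence the nontrivial $p$-unipotent group $Z=Z\oo(R)$ lies in $B\cap B^g$. Then $S\le C\oo(Z)\le B^g$, and again $B^g=B$.
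\end{proof}

\subsection{The prime $2$: a minimal counterexample}\label{s:min}

It remains to prove the following statement, in which the torus need not be maximal.

\begin{theo}\label{T:C}
A connected group with a solvably centralized $2$-torus of Pr\"ufer rank at least $3$ is solvable.
\end{theo}

Let $G$ be a counterexample of minimal rank, and $S_0$ the given torus. By Lemma \ref{L:quot} we may factor out the solvable radical. So $G$ has no nontrivial solvable normal subgroup, and in particular $Z(G)=1$. By minimality, the proper definable connected subgroups containing $S_0$ are solvable.

Fix a maximal $2$-torus $S\ge S_0$, of Pr\"ufer rank $n\ge3$. For $1\ne s\in S$ the group $C\oo(s)$ is proper and contains $S_0$, so it is solvable. Hence every $2$-torus of $G$ is solvably centralized. By Theorem \ref{T:A}, $B=B_G(S)$ is solvable, and we keep the notation $M$ and $W$ of \S\ref{s:one}.

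\begin{lem}\label{L:odd}
$U_2(G)=1$, the subgroup $M$ is strongly embedded, and $W$ has odd order.
\end{lem}
\begin{proof}
As $G$ is connected with trivial solvable radical, it has an infinite definable simple normal subgroup $L$, namely a factor of its socle. The connected group $L\,d(S)$ is nonsolvable and contains $S_0$, so it is $G$. Thus $G/L$ is divisible abelian, and $U_2(G)\le L$.

If $U_2(G)\neq1$, then $L$ is an algebraic group over an algebraically closed field of characteristic $2$, by the main theorem of \cite{ABC}. The connected group $G$ acts on it by inner automorphisms \cite[Theorem 8.4]{BN}. Since $L$ has no nontrivial $2$-torus, $S$ centralizes $L$, which is absurd.

So $U_2(G)=1$. By Fact \ref{F:tori}~$(3)$, every $2$-element is conjugate into $S$, and so no nontrivial $2$-element is exceptional. Theorem \ref{T:B} shows that $M$ is strongly embedded. Lemma \ref{L:pelt} shows that all $2$-elements of $M$ lie in $B$.
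\end{proof}

Let $A=\Omega_1(S)$ be the subgroup of order $2^n$ generated by the involutions of $S$, and let $F=B'$. The group $F$ is connected and nilpotent, and it has no involutions by Fact \ref{F:solv}~$(4)$. The group $FA$ is normal in $M=BN(S)$ and contains all involutions of $M$. We identify $FA/F$ with $A$. Then $M$ acts on $FA/F$ through the action of $W$ on $A$.

By Fact \ref{F:se}, $W$ is transitive on $A\setminus\{1\}$. By Lemma \ref{L:W}~$(3)$, the stabilizers are trivial. Thus
$$W\mbox{ acts regularly on }A\setminus\{1\},\qquad |W|=2^n-1.$$
In particular $C(i)\le B$ for every involution $i$ of $M$.

Since $2^n-1\equiv7\pmod8$, the order of $W$ is not a power of $3$. Fix $\sigma\in W$ of prime order $\ell\ge5$, an involution $a\in A$, and the four-group
$$A_0=\gen{a,a^\sigma}.$$

We now prove a ``black hole'' principle, analogous to that of \cite[\S2.2]{BCJ}. The choice of $A_0$ is what makes it available in our induction.

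\begin{lem}\label{L:hole}
If a proper definable subgroup $L$ of $G$ contains $A_0$, then $L\oo\le B$.
\end{lem}
\begin{proof}
Suppose not. We may assume $L=L\oo A_0$. Then $L\cap M$ is strongly embedded in $L$, and its involutions are conjugate in $L\cap M$. The three involutions of $A_0$ thus have the same image in the abelian group $L/L\oo$. This image must be trivial, so $L$ is connected.

By Fact \ref{F:tori}~$(3)$, $a$ lies in a $2$-torus of $L$, and this torus lies in $C(a)\le M$. So $a$, and hence every involution of $L\cap M$, belongs to $B_1=(L\cap M)\oo\le B$. Let $S_1\ge A_0$ be a Sylow $2$-subgroup of $B_1$. It is a $2$-torus.

If $S_1$ has Pr\"ufer rank at least $3$, then $L$ is solvable by the minimality of $G$. Then $L\le B$ by Corollary \ref{C:gen} and Lemma \ref{L:W}~$(1)$, a contradiction.

So $A_0=\Omega_1(S_1)$, and every involution of $L\cap M$ is $B_1$-conjugate into $A_0$. It follows that $FA_0/F$ is invariant under $L\cap M$. Some element of $L\cap M$ conjugates $a$ to $a^\sigma$, and by regularity its image in $W$ is $\sigma$. Thus $\sigma$ acts nontrivially on $A_0$. This is impossible, as $\ell$ does not divide $6$.
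\end{proof}

The same conclusion holds for any $B$-conjugate of $A_0$.

\subsection{Weights}

Let $F=F_0>F_1>\dots>F_h=1$ be the lower central series of $F$; here $h=0$ if $F=1$. Each factor $V_j=F_{j-1}/F_j$ is abelian without involutions, hence uniquely $2$-divisible, and is centralized by $F$. Under the action of $FA/F=A$ it splits as a direct sum of definable weight spaces $V_j(\chi)$, where $\chi$ runs over the characters $A\to\{\pm1\}$.

The group $M$ permutes the weight spaces as it permutes the characters. If $1\neq\tau\in W$, then $C_A(\tau)=1$, so $[A,\tau]=A$ and $\tau$ fixes no nontrivial character. Hence $W$ acts regularly on the nontrivial characters. So the groups $V_j(\chi)$ with $\chi\neq1$ have a common rank $m_j$. Put
$$m=m_1+\dots+m_h.$$

We use the following consequence of Sylow conjugacy. Let $E\le A$, and consider a conjugate of $E$ in $FA/F_{j-1}$. Its {\em lifts}, the conjugates of $E$ in $FA/F_j$ that map onto it, are the Sylow $2$-subgroups of its preimage. They form one $V_j$-orbit, with stabilizer $C_{V_j}(E)$. This stabilizer is the sum of the $V_j(\chi)$ with $\chi$ trivial on $E$.

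\begin{lem}\label{L:rank}
For $E\le A$ we have $N_B(E)=C_B(E)$ and
$$\rk B-\rk C_B(E)=\left(2^n-2^n/|E|\right)m.$$
\end{lem}
\begin{proof}
As $[B,E]\le F$ and $F\cap E=1$, we have $N_B(E)=C_B(E)$. As $FE$ is normal in $B$, the $B$-conjugates of $E$ are its $F$-conjugates. Exactly $2^n-2^n/|E|$ characters are nontrivial on $E$. So at step $j$ the set of lifts has rank $(2^n-2^n/|E|)m_j$, and we sum over $j$.
\end{proof}

Let $\mathcal A$ be the set of $B$-conjugates of $A$. An element $k\in M$ lying over $\sigma$ need not fix a point of $\mathcal A$. The next lemma is a substitute for such a point.

\begin{lem}\label{L:orbit}
Let $k\in M$ have image $\sigma$ in $W$. Then $C_B(k)$ has an orbit of rank at most $(2^n-1)m/\ell$ on $\mathcal A$.
\end{lem}
\begin{proof}
Put $e=(2^n-1)/\ell$, and let $\chi_1,\dots,\chi_e$ represent the orbits of $\gen\sigma$ on the nontrivial characters. A Sylow $2$-subgroup $D$ of $FA/F_j$ maps isomorphically onto $FA/F$. Write $D[t]$ for the kernel of $\chi_t$ in $D$. Let $\Sigma_j$ be the set of tuples $(D_0,\dots,D_e)$ of Sylow $2$-subgroups of $FA/F_j$ such that
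$$D_{t-1}[t]=D_t[t]\quad(1\le t\le e),\qquad D_e=D_0^k.$$
The set $\Sigma_0$ has one element. We claim that every fiber of the natural map $\Sigma_j\to\Sigma_{j-1}$ is nonempty, of rank $em_j$.

Fix a tuple in $\Sigma_{j-1}$. Write $V=V_j$ additively, and put $V^*=\bigoplus_{\chi\ne1}V(\chi)$. Then $V^*$ acts regularly on the lifts of each entry of the tuple. Choose a lift $D_0$ of the first entry. Then choose successively lifts $D_t$ containing $D_{t-1}[t]$. This is possible because $D_{t-1}[t]$ is a $2$-subgroup of the preimage of the entry of index $t$. We get $D_{t-1}[t]=D_t[t]$. Moreover $D_0^k$ is a lift of the last entry, so $D_0^k=D_e^u$ for some $u\in V^*$.

An arbitrary lift of the tuple is $(D_0^{v_0},\dots,D_e^{v_e})$, for unique $v_t\in V^*$. The centralizer of $D_t[t]$ in $V^*$ is $V(\chi_t)$. So this lift belongs to $\Sigma_j$ if and only if
$$v_t-v_{t-1}\in V(\chi_t)\quad(1\le t\le e),\qquad v_e=u+v_0^k.$$
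The sum of the $V(\chi_t)$ is direct. Hence the solutions correspond bijectively to the elements $v=v_0$ of $V^*$ such that
$$u+v^k-v\in V(\chi_1)\oplus\dots\oplus V(\chi_e).$$
In terms of components, this says that $v(\chi^\sigma)=v(\chi)^k+u(\chi^\sigma)$ whenever $\chi^\sigma\notin\{\chi_1,\dots,\chi_e\}$. Thus $v(\chi_1),\dots,v(\chi_e)$ may be chosen freely, and they determine the other components along each orbit. This proves the claim.

Hence $\Sigma_h$ is nonempty, of rank $em$. It is invariant under $C_B(k)$, since $B$ centralizes $FA/F$. Its projection on the first coordinate is a nonempty $C_B(k)$-invariant subset of $\mathcal A$ of rank at most $em$.
\end{proof}

\subsection{Involutions and cosets}

We now match involutions against cosets, in the manner of Brauer and Bender; compare \cite{BCJ,DJ16}. Let $I$ be the set of involutions of $G$. Let $\Omega$ be the set of conjugates of $B$. We identify it with $M\backslash G$, so it has Morley degree $1$. Let $\mathcal Z$ be the finite set attached to $B$ by Lemma \ref{L:Z}.

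Call an involution $w\notin M$ {\em regular} if both of the following hold:
\begin{itemize}
\item $I\cap B\kappa w$ is nonempty, of rank $2^{n-1}m$, for every $\kappa\in M$;
\item $B^w$ contains no member of $\mathcal Z$.
\end{itemize}

\begin{lem}\label{L:regular}
The groups $B^w$ with $w$ regular form a generic subset of $\Omega$.
\end{lem}
\begin{proof}
By Fact \ref{F:se} and Lemma \ref{L:rank}, the set $I\cap M$ has rank $2^{n-1}m$, and
$$\rk I=\rk G-\rk C(a)=\rk(B\backslash G)+2^{n-1}m.$$
So $I\setminus M$ has the same rank as $I$. By Fact \ref{F:se} again, a right coset of $C(a)$ outside $M$ contains at most one involution. Hence $\rk(I\cap Bg)\le2^{n-1}m$ for $g\notin M$. Comparing ranks, equality holds for a generic set of cosets $Bg$. As $M/B$ is finite, for a generic set of cosets $Mg$ it holds for all the cosets of $B$ inside $Mg$.

Now let $Z\in\mathcal Z$, and suppose that the members of $\Omega$ containing $Z$ form a generic set. The same then holds for each conjugate of $Z$. The normal closure of $Z$ is generated by finitely many conjugates, so it lies in a member of $\Omega$. It is thus a nontrivial solvable normal subgroup, a contradiction. Since $\mathcal Z$ is finite, the lemma follows.
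\end{proof}

Fix a regular involution $w$, and put $K=M\cap M^w$ and $H=K\oo\le B\cap B^w$.

\begin{lem}\label{L:free}
$C_H(A_0^b)$ is finite for every $b\in B$.
\end{lem}
\begin{proof}
Otherwise it contains a nontrivial $\tq$-subgroup $Y$, for some $\tq$. By Lemma \ref{L:hole}, $C\oo(Y)\le B$. Hence $C\oo(Y^w)\le B^w$, while $Y^w\le H\le B$. By Lemma \ref{L:Z}, the group $B^w$ contains either a maximal $2$-torus of $B$ or a member of $\mathcal Z$. The first contradicts strong embedding, and the second contradicts the regularity of $w$.
\end{proof}

\begin{lem}\label{L:m0}
$m=0$.
\end{lem}
\begin{proof}
By Lemmas \ref{L:free} and \ref{L:rank},
$$\rk K=\rk H\le\rk B-\rk C_B(A_0)=3\cdot2^{n-2}m.$$
Let $\kappa\in M$ lie over $\sigma$, and put $J_1=I\cap Bw$ and $J_2=I\cap B\kappa w$. For $w_1\in J_1$ and $w_2\in J_2$, the product $w_2w_1$ lies in $B\kappa$ and is inverted by $w_1$. As $M^{w_1}=M^w$, it lies in $K$. This defines a map $J_2\times J_1\to K\cap B\kappa$, whose domain has rank $2^nm$. So the fiber over some $k\in K\cap B\kappa$ has rank at least
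$$2^nm-3\cdot2^{n-2}m=2^{n-2}m.$$
A pair $(w_2,w_1)$ in this fiber is determined by $w_1$, and $w_1$ inverts $k$. If $(w_2',w_1')$ is another such pair, then $w_1'w_1$ centralizes $k$. It also lies in $M$ and is inverted by $w_1$, so it lies in $K$. Hence
$$\rk C_H(k)=\rk C_K(k)\ge2^{n-2}m.$$

On the other hand, $H$ acts on $\mathcal A$ with finite stabilizers, by Lemmas \ref{L:rank} and \ref{L:free}. So Lemma \ref{L:orbit} gives
$$\rk C_H(k)\le(2^n-1)m/\ell\le(2^n-1)m/5.$$
Since $(2^n-1)/5<2^{n-2}$, these two inequalities force $m=0$.
\end{proof}

\subsection{Central involutions}\label{s:central}

By Lemmas \ref{L:m0} and \ref{L:rank}, $A$ is central in $B$. So $A$ contains all the involutions of $M$. This is Case~I of \cite{BCJ}, and the Carter subgroup argument in the next lemma comes from \cite[\S4]{BCJ}. The rest of that analysis uses minimal simplicity, so we conclude differently.

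Note that $C_B(y)$ is infinite for every $y\in B$, because $y^B\subseteq yB'$.

\begin{lem}\label{L:TI}
$B\cap B^g=1$ for all $g\notin M$, and $B\cap M^w=1$ for all involutions $w\notin M$.
\end{lem}
\begin{proof}
Suppose that $Y=(B\cap B^g)\oo$ is nontrivial, and let $Q$ be a Carter subgroup of $Y$. The proper subgroup $N(Q)$ contains $A$ and $A^g$. By Lemma \ref{L:hole}, $N\oo(Q)\le Y$, so $N\oo(Q)=Q$. Then $Q$ is a Carter subgroup of $B$, and it has involutions by Fact \ref{F:Carter}~$(1)$. This contradicts strong embedding, so $Y=1$.

If now $1\ne y\in B\cap B^g$, then Lemma \ref{L:hole} gives $C\oo(y)\le Y=1$ in the same way. But $C_B(y)$ is infinite. This proves the first claim.

Let $y\in B\cap M^w$. Then $y^w\in B^w\cap M$, so $[y,y^w]\in B\cap B^w=1$. Hence $z=yy^w$ commutes with both $y$ and $w$. If $z=1$, then $y\in B\cap B^w=1$. Suppose $z\neq1$. Let $B^g$ be the conjugate of $B$ containing $w$, so that $z\in C(w)\le B^g$. By the first claim, $y$ normalizes $B^g$. Hence $[y,w]\in A^g$. But $[y,w]=y^{-1}y^w$ lies in $M\cap M^w$, which has no involutions. So $y=y^w\in B\cap B^w=1$.
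\end{proof}

Let $w$ be regular and $K=M\cap M^w$. For each $\kappa\in M$ there is an involution $w'$ in $B\kappa w$, and $w'w$ is an element of $K\cap B\kappa$ inverted by $w$. As $K\cap B=1$, it follows that $K$ maps isomorphically onto $W$ and that $w$ inverts $K$. In particular $W$ is abelian.

Fix a coset $\Gamma\ne B$ of $B$ in $M$. It is invariant under conjugation by $M$, so we may put $\Gamma(B^g)=\Gamma^g$. Call {\em regular} the $G$-conjugates of the pairs $(B,B^w)$ with $w$ regular. By Lemma \ref{L:regular}, they form a generic subset of $\Omega^2$.

Let $(B_1,B_2)$ be a regular pair. Then $N(B_1)\cap N(B_2)$ meets $\Gamma(B_1)$ in a single element $k=k(B_1,B_2)$. Conjugating by the involution which swaps $B_1$ and $B_2$, we see that it meets $\Gamma(B_2)$ in the single element $k^{-1}$. As $|W|$ is odd, $k\ne k^{-1}$. Thus
$$\Gamma(B_1)\cap\Gamma(B_2)=\emptyset\quad\mbox{for every regular pair }(B_1,B_2).\leqno(\ddagger)$$

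For $x\in G$, let $\Phi(x)=\{B_1\in\Omega\mid x\in\Gamma(B_1)\}$. If $k=k(B_1,B_2)$, then $B_1\in\Phi(k)$ and $B_2\in\Phi(k^{-1})$. The sets $\Phi(k)$ and $\Phi(k^{-1})$ have the same rank, since an involution inverts $k$.

\begin{lem}\label{L:Phi}
For $k=k(B_1,B_2)$, the set $\Phi(k)$ is infinite.
\end{lem}
\begin{proof}
Otherwise $C\oo(k)$ fixes the finite sets $\Phi(k)$ and $\Phi(k^{-1})$ pointwise. Then $C\oo(k)\le B_1\cap B_2=1$, so the class $k^G$ is generic in $G$. The union of the conjugates of $B$ is generic as well, by Lemma \ref{L:TI} and the finiteness of $M/B$. So $k$ lies in a conjugate of $B$, where its centralizer is infinite. This is a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:C}]
Partition the regular pairs according to the rank of $\Phi(k(B_1,B_2))$. One of the finitely many parts is generic in $\Omega^2$. Let $\varphi>0$ be the corresponding rank, and let $\mathcal K$ be the image of this part under $k(\cdot,\cdot)$. The fiber over $k\in\mathcal K$ lies in $\Phi(k)\times\Phi(k^{-1})$, so
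$$2\rk\Omega\le\rk\mathcal K+2\varphi.$$
Now consider the triples $(k,B_1,B_2)$ with $k\in\mathcal K$ and with $B_1\neq B_2$ both in $\Phi(k)$. As $\varphi>0$, they form a set of rank $\rk\mathcal K+2\varphi$. Its projection to $\Omega^2$ has finite fibers, because $N(B_1)\cap N(B_2)$ is finite by Lemma \ref{L:TI}. The image is therefore generic, and contains a regular pair. This contradicts $(\ddagger)$.
\end{proof}

The Main Theorem is now proved.

\section{Afterword}\label{S:After}

We first derive the two consequences announced in the introduction.

\begin{cor}\label{C:final}
Let $G$ be a connected group of finite Morley rank and of Pr\"ufer $2$-rank at least $3$.
\begin{itemize}
\item[$(1)$] If $C\oo(i)$ is solvable for every involution $i$, then $G$ is solvable.
\item[$(2)$] If $M$ is strongly embedded in $G$, then $M\oo$ is nonsolvable.
\end{itemize}
\end{cor}
\begin{proof}
Under the assumption of $(1)$, all $2$-tori are solvably centralized, so Theorem \ref{T:C} applies.

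For $(2)$, suppose that $M\oo$ is solvable. The involutions of $G$ are conjugate, and $M$ contains the centralizer of each of its involutions. So $G$ is solvable by $(1)$. Some maximal $2$-torus $S$ has an involution in $M$. Then $S\le M$, and hence $B_G(S)\le M$. Corollary \ref{C:gen} gives $G=M$, a contradiction.
\end{proof}

Next we check that the theorem of \cite{DJ13} is a special case of ours. Assume (a), (b) and (c) of the introduction. By (a), nontrivial $p$-tori and nontrivial $p$-unipotent subgroups have solvable connected centralizers. By (c) and Corollary \ref{C:gen}, our group $B$ is generated by the $C\oo(s)$ with $s\in S$ of order $p$, as in \cite{DJ13}. By (b), it is solvable exactly when it is proper. In that case (d) forces $U_p(B)=1$ and $p\nmid|W|$. So every $p$-element of $N(B)$ is conjugate into $S$, and none of order $p$ is exceptional. Hence $N(B)$ is $p$-strongly embedded.

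Lemma \ref{L:pelt} also explains the status of (d) in a group without exceptional elements of order $p$. It holds automatically when $U_p(B)=1$. It fails when $U_p(B)\ne1$, but $N(B)$ is $p$-strongly embedded all the same.

Two questions remain in Pr\"ufer rank $2$. First, we do not eliminate case $(2)$. For $p=2$ it includes the configuration called CiBo$_3$ in \cite{DJ16}, which goes back to \cite{CJ}. Second, for $p=2$ case $(1)$ is excluded altogether in $N_\circ^\circ$-groups by \cite{DJ16}, whereas under our weaker hypothesis we exclude it only from Pr\"ufer rank $3$ on. When $n=2$ one has to take $\ell=3$, and the two bounds in the proof of Lemma \ref{L:m0} coincide.

\end{document}
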